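\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the exponential fluctuation bound\\ for amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
U. Gabor proved that along a F{\o}lner sequence which is tempered on both sides with constant close enough to $1$, the ergodic averages of a bounded function cross a given gap $N$ times with probability exponentially small in $N$. We give a short, self-contained proof, with explicit constants that do not depend on the sequence. A single maximal inequality, proved by a recursion on weights, replaces the covering lemmas and the transference argument. We also show that the conclusion can fail along every subsequence of a left F{\o}lner sequence, which answers a question of Gabor.
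\end{abstract}

\section{Introduction}

Let $\alpha<\beta$. A sequence of reals $(a_n)$ \textit{fluctuates $N$ times across $(\alpha,\beta)$} if it has a subsequence of length $2N$ whose terms are alternately $\le\alpha$ and $\ge\beta$, in this order. Let a countable group $G$ act on a probability space $(X,\mu)$ by measure preserving maps $x\mapsto gx$, and let $(F_n)_{n\ge1}$ be nonempty finite subsets of $G$. For a measurable $f:X\to\mathbb{R}$, write
\[
\A_nf(x)=\frac1{|F_n|}\sum_{g\in F_n}f(gx),
\]
and let $D_N$ be the set of $x$ for which $(\A_nf(x))_n$ fluctuates $N$ times across $(\alpha,\beta)$. The model for the estimates considered here is due to Kalikow and Weiss \cite{KW}.

\begin{thm}[Kalikow--Weiss]\label{thm:KW}
Let $G=\mathbb{Z}^d$, $F_n=[-n,n]^d$ and $0<\alpha<\beta$. Then $\mu(D_N)\le c_1c_0^N$ for all actions, all $f\ge0$ and all $N$, where $c_0<1$ and $c_1$ depend only on $d$, $\alpha$ and $\beta$.
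\end{thm}

Moriakov \cite{Mo} proved the same for balls in groups of polynomial growth. For bounded functions in that setting, Hong and Liu \cite{HL} derived exponential decay from a jump inequality. Fluctuations in norm, for general amenable groups, were studied by Warren \cite{Wa}.

Pointwise results for general amenable groups require a growth condition on $(F_n)$. Consider the inequalities
\[
\Bigl|\bigcup_{i<n}F_i^{-1}F_n\Bigr|\le c|F_n|,
\qquad
\Bigl|\bigcup_{i<n}F_nF_i^{-1}\Bigr|\le c|F_n|.
\]
The sequence is \textit{left $c$-tempered} if the first holds for every $n$, \textit{right $c$-tempered} if the second does, and \textit{$c$-bi-tempered} if both do. Following \cite{Ga}, we call it \textit{strongly tempered} if it has a $c$-bi-tempered tail for each $c>1$.

Lindenstrauss \cite{Li} proved the pointwise ergodic theorem along left tempered F{\o}lner sequences. Gabor \cite[Theorem 1.2]{Ga} obtained the bound $\mu(D_N)\le c_1c_0^N$ for $\|f\|_\infty\le S$ along $(1+\lambda)$-bi-tempered F{\o}lner sequences. There $\lambda>0$ and $c_0<1$ are determined by $\alpha,\beta,S$, while $c_1$ may also depend on the sequence. Our purpose is to give a short proof of Gabor's theorem, in the following form.

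\begin{thm}\label{thm:main}
Let $\alpha<\beta$ and $S>0$, and put $\lambda=(\beta-\alpha)/(20S)$. If $(F_n)$ is $(1+\lambda)$-bi-tempered, then for every measure preserving action of $G$ and every $f$ with $\|f\|_\infty\le S$,
\[
\mu(D_N)\le 3\exp(-3\lambda^2N)\qquad(N\ge1).
\]
\end{thm}

Thus one can take $c_1=3$, and the F{\o}lner property is not needed. Deleting $n_0$ initial terms of a sequence destroys at most $n_0$ fluctuations, so we also recover \cite[Corollary 1.3]{Ga}.

\begin{cor}\label{cor:main}
Suppose that $(F_n)$ is strongly tempered, and fix $\alpha<\beta$ and $S>0$. Then $\mu(D_N)\le c_1c_0^N$ for all $N$ whenever $\|f\|_\infty\le S$, with constants $c_0<1$ and $c_1$ independent of the action and of $f$.
\end{cor}

The only earlier proof that we know of is the one in \cite{Ga}. It starts from an $\epsilon$-disjointification lemma and deduces an effective Vitali lemma with two alternative conclusions. It then builds almost disjoint families of upcrossing and downcrossing sets in turn, recentring each family, and finally transfers the estimate from $G$ to $X$.

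We work directly on $X$ and select no families of sets. The proof has two steps. First, if a level has to be reached $q$ times instead of once, then the maximal inequality for a left $c$-tempered sequence holds with constant $c+1/q$ (Lemma \ref{lem:max}). Second, for $0\le f\le1$, we apply this to $f\one_E$ and $(1-f)\one_E$ for suitable sets $E$, at levels close to $\beta$ and $1-\alpha$. The two levels add up to more than $1$, while the constant is almost $1$. This forces a sequence of sets containing $D_N$ to grow geometrically.

Several ingredients come from earlier work. The plan of gaining a fixed factor in volume from each block of fluctuations is that of \cite{KW,Mo,Ga}. The use of right temperedness to move the base point of an average is taken from \cite{Ga}. For $q=1$, Lemma \ref{lem:max} is Lindenstrauss's maximal inequality. As in its known proofs \cite{Li,We,NT}, we go through the scales in decreasing order and let enlarged sets block the smaller scales. We do so with deterministic fractional weights, in a way reminiscent of the filling scheme of Chacon and Ornstein \cite{CO} and of the weighted selection of Stein and Str\"omberg \cite{SS}. No result from these papers is used in the proofs.

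Gabor \cite[Question 1.5]{Ga} asked whether the conclusion of Corollary \ref{cor:main} can always be obtained by thinning a left F{\o}lner sequence. The answer is negative. In particular, right temperedness cannot be omitted from Theorem \ref{thm:main}.

\begin{thm}\label{thm:example}
The group of finitely supported permutations of $\{0,1,2,\dots\}$ has a left $1$-tempered left F{\o}lner sequence with the following property. For every subsequence and every $N\ge1$, there are a measure preserving action and a $\{0,1\}$-valued function such that, along that subsequence and for the gap $(0,1)$,
\[
\mu(D_N)\ge\frac1{9N}.
\]
\end{thm}

Sections \ref{sec:example} and \ref{sec:main} are independent of each other. Like the proof in \cite{Ga}, ours uses the boundedness of $f$, and it does not settle the following.

\begin{question}
Does the conclusion of Theorem \ref{thm:KW}, for all $f\ge0$, hold along every strongly tempered F{\o}lner sequence, with constants allowed to depend on the sequence?
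\end{question}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

Let $G$ be the group in the statement, and for $n\ge1$ put
\[
F_n=\{g\in G:\ g(0)=n,\ \ g(i)=i\text{ for all }i>n\}.
\]
If $a\in G$ fixes every $i\ge n$, then $aF_n=F_n$. This applies to any given $a$ once $n$ is large, and to every $a\in F_m^{-1}$ with $m<n$. So $(F_n)$ is left F{\o}lner and left $1$-tempered.

Fix a subsequence $(F_{m_j})_{j\ge1}$ and $N\ge1$. Let $X$ be the space of $0$--$1$ sequences $(x_i)_{i\ge0}$, with independent coordinates equal to $1$ with probability $p=1/(2N+1)$. The action $(gx)_i=x_{g^{-1}(i)}$ preserves the measure. Put $f(x)=1$ if the set $\{j\le2N:x_{m_j}=1\}$ is nonempty and its largest element is even, and $f(x)=0$ otherwise.

Suppose that $x_0=1$ and $x_{m_1}=\dots=x_{m_{2N}}=0$. For $j\le2N$ and $g\in F_{m_j}$ we have $(gx)_{m_j}=1$, and $(gx)_{m_i}=0$ for $j<i\le2N$. Hence $\A_{m_j}f(x)$ is $0$ for odd $j$ and $1$ for even $j$, so $x\in D_N$. Therefore
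\[
\mu(D_N)\ge p(1-p)^{2N}\ge\frac p3\ge\frac1{9N}.
\]
This proves Theorem \ref{thm:example}.\hfill$\square$

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the maximal inequality. Write $s_+=\max(s,0)$.

\begin{lem}\label{lem:max}
Let $(F_n)$ be left $c$-tempered, let $h\ge0$ be integrable, and let $t\in\mathbb{R}$ and $q\in\mathbb{N}$. Suppose that $E$ is measurable and that each $x\in E$ satisfies $\A_nh(x)\ge t$ for at least $q$ values of $n$. Then
\[
t\,\mu(E)\le\Bigl(c+\frac1q\Bigr)\int h\,d\mu .
\]
\end{lem}

\begin{proof}
We may assume $t>0$. By monotone convergence, we may also assume that the $q$ values of $n$ can always be found in $\{1,\dots,M\}$ for some fixed $M$. All indices below lie in this range. Put $F_n^+=\bigcup_{i<n}F_i^{-1}F_n$. For $n=M,M-1,\dots,1$ in turn, define nonnegative functions on $X$ by
\begin{gather*}
w_n=\one_{\{\A_nh\ge t\}}\Bigl(1-\sum_{m>n}v_m\Bigr)_+,\\
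u_n(x)=\frac1{|F_n|}\sum_{g\in F_n}w_n(g^{-1}x),
\qquad
v_n(x)=\frac1{|F_n|}\sum_{g\in F_n^+}w_n(g^{-1}x).
\end{gather*}
So $u_n$ is the density obtained by spreading the weight $w_n(x)$ of each point $x$ over $F_nx$, and $v_n$ is its counterpart for the enlarged sets $F_n^+x$. These functions have a packing property and a covering property.

\smallskip
\textbf{(a)} $\sum_nu_n\le1$. If $a\in F_n$ and $m>n$, then $a^{-1}F_m\subset F_m^+$. Keeping only the terms $g\in a^{-1}F_m$ in the sum defining $v_m(a^{-1}x)$ gives $v_m(a^{-1}x)\ge u_m(x)$. Hence
\[
w_n(a^{-1}x)\le\Bigl(1-\sum_{m>n}u_m(x)\Bigr)_+ .
\]
Averaging over $a\in F_n$ yields $u_n\le(1-\sum_{m>n}u_m)_+$, and $\sum_{m\ge n}u_m\le1$ follows by downward induction on $n$.

\smallskip
\textbf{(b)} $\one_E\le\sum_nv_n+\frac1q\sum_nw_n$. Indeed, for $x\in E$, at least $q$ of the numbers $w_n(x)$ are $\ge1-\sum_mv_m(x)$.

\smallskip
Let $W=\sum_n\int w_n\,d\mu$. Since $\mu$ is invariant and $|F_n^+|\le c|F_n|$, integrating (b) gives $\mu(E)\le(c+1/q)W$. Since $w_n$ vanishes where $\A_nh<t$, invariance and (a) give
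\[
tW\le\sum_n\int w_n\,\A_nh\,d\mu=\sum_n\int u_nh\,d\mu\le\int h\,d\mu .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Change $f$ on a null set so that $|f|\le S$ everywhere, and apply the map $s\mapsto(s+S)/(2S)$ to $f$, $\alpha$ and $\beta$. We then have
\[
0\le f\le1,\qquad\beta-\alpha=10\lambda .
\]
We may assume $\lambda\le1/10$, since otherwise $D_N$ is empty. We may also assume that $F_1$ contains the identity $e$. Indeed, for a fixed $b\in F_1$, replacing every $F_n$ by $F_nb^{-1}$ preserves both temperedness conditions and replaces $D_N$ by $bD_N$.

Let $a\in F_i$ with $i<n$. As $e\in F_1$, right temperedness gives $|F_n\cup F_na^{-1}|\le(1+\lambda)|F_n|$, that is, $|F_n\setminus F_na|\le\lambda|F_n|$. Consequently
\begin{equation}\label{eq:shift}
\A_nh(ax)\ge\A_nh(x)-\lambda
\qquad\text{whenever }0\le h\le1,\ a\in F_i,\ i<n .
\end{equation}

Put $q=\lceil1/\lambda\rceil$ and $K=\lfloor N/q\rfloor$. For $x\in D_N$, let $n_1(x)<\dots<n_{2N}(x)$ be times witnessing the $N$ fluctuations, each chosen in turn as small as possible. For $1\le k\le K$ define
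\[
E_k=\{ax:\ x\in D_N,\ a\in F_i\text{ for some }i\le n_{2kq}(x)\}.
\]
Each $E_k$ is a countable union of translates of measurable sets, and $D_N\subset E_1$. We claim that
\begin{equation}\label{eq:growth}
\mu(E_{k+1})\ge(1+5\lambda)\,\mu(E_k)\qquad(1\le k<K).
\end{equation}

Let $h=f\one_{E_{k+1}}$ and $h'=(1-f)\one_{E_{k+1}}$. Take $y\in E_k$ and write $y=ax$, with $x$, $a$ and $i$ as in the definition of $E_k$. Let $n=n_j(x)$, where $2kq<j\le2(k+1)q$. Then $n>i$ and $F_nx\subset E_{k+1}$, so \eqref{eq:shift} gives
\begin{alignat*}{2}
\A_nh(y)&\ge\A_nf(x)-\lambda\ge\beta-\lambda
 &\quad&\text{for the $q$ even values of $j$,}\\
\A_nh'(y)&\ge1-\A_nf(x)-\lambda\ge1-\alpha-\lambda
 &&\text{for the $q$ odd values of $j$.}
\end{alignat*}
Lemma \ref{lem:max}, with $c+1/q\le1+2\lambda$, therefore yields
\begin{align*}
(\beta-\lambda)\,\mu(E_k)&\le(1+2\lambda)\int_{E_{k+1}}f\,d\mu,\\
(1-\alpha-\lambda)\,\mu(E_k)&\le(1+2\lambda)\int_{E_{k+1}}(1-f)\,d\mu .
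\end{align*}
Adding, we get $(1+8\lambda)\mu(E_k)\le(1+2\lambda)\mu(E_{k+1})$. This proves \eqref{eq:growth}, because $(1+2\lambda)(1+5\lambda)\le1+8\lambda$ for $\lambda\le1/10$.

Since $\mu(E_K)\le1$, we conclude that
\[
\mu(D_N)\le(1+5\lambda)^{1-K}\le(1+5\lambda)^{2-N/q},
\]
a bound which also holds trivially when $K=0$. Finally, for $\lambda\le1/10$ we have $(1+5\lambda)^2\le3$, $\log(1+5\lambda)\ge4\lambda$ and $1/q\ge3\lambda/4$. Hence $\mu(D_N)\le3\exp(-3\lambda^2N)$.
\end{proof}

\end{document}
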